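\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\DK}{\overleftrightarrow{K_n}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\title{Short proofs for long directed rainbow cycles\\ and rainbow spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge-coloured graph is rainbow if no colour is repeated in it. Benzing, Pokrovskiy and Sudakov proved two theorems on large rainbow subgraphs of properly coloured complete graphs and digraphs, and we give a short proof of each. The first theorem finds a rainbow path forest with $n-O(n^{2/3})$ edges and a rainbow cycle with $n-O(n^{4/5})$ edges in the complete digraph. Our proof needs only one switching operation and Chernoff's bound. The second finds a rainbow copy in $K_n$ of any spanning tree of maximum degree at most $\beta n/\log n$, when no colour has more than $\alpha n$ edges. Our proof uses a random set of colours and a single estimate for the Local Lemma.
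\end{abstract}

\section{Introduction}

A colouring of the edges of a graph is \emph{proper} if edges of equal colour never meet. For a digraph we require instead that the edges leaving any vertex have distinct colours, and likewise the edges entering it. A subgraph is \emph{rainbow} if no colour occurs in it twice. We write $\DK$ for the digraph on $n$ vertices whose edges are all ordered pairs of distinct vertices. A \emph{path forest} is a union of vertex-disjoint directed paths.

Much of the interest in these notions comes from Latin squares. The off-diagonal entries of a Latin square of order $n$ colour $\DK$ properly, and the rainbow path forests correspond to the so-called cycle-free partial transversals. Brouwer, de Vries and Wieringa \cite{BVW} and Woolbright \cite{Wo} showed that there is always a partial transversal of size $n-\sqrt n$. Gy\'arf\'as and S\'ark\"ozy \cite{GS} found a cycle-free one of size $n-o(n)$ and conjectured that $n-2$ is attainable. Benzing, Pokrovskiy and Sudakov obtained polynomial error terms, valid for all proper colourings.

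\begin{Theorem}[\cite{BPS}]\label{cycle}
In any proper colouring of $\DK$ one can find a rainbow path forest with $n-O(n^{2/3})$ edges, as well as a rainbow directed cycle with $n-O(n^{4/5})$ edges.
\end{Theorem}

For undirected graphs, almost spanning rainbow cycles were found earlier by Alon, Pokrovskiy and Sudakov \cite{APS}, and the error term was reduced by Balogh and Molla \cite{BM}. Recently Bowtell, Montgomery, M\"uyesser and Pokrovskiy \cite{BMMP} proved, for large $n$, both the Gy\'arf\'as--S\'ark\"ozy conjecture and Andersen's conjecture \cite{An} that a properly coloured $K_n$ has a rainbow path on $n-1$ vertices. Their argument builds on Montgomery's work on the Ryser--Brualdi--Stein conjecture. In another direction, Buci\'c, Frederickson, M\"uyesser, Pokrovskiy and Yepremyan \cite{BFMPY} found rainbow paths of length $(1-o(1))d$ in dense properly coloured $d$-regular digraphs, and Wilson \cite{Wi} removed the density assumption.

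Our proof of Theorem~\ref{cycle} keeps the plan of \cite{APS,BPS}: reserve some random colours, find a large rainbow forest with few paths, and link the paths. The forest comes from a switching argument of the kind used in \cite{BVW,Wo,An}. In a digraph the difficulty is that a switch may close a cycle. In \cite{BPS} and in \cite[Lemma 3.2]{BFMPY} this is handled by grouping the first vertices of the paths into blocks and keeping two options for each switch, which calls for a double count and for tracing chains of switches. Our main observation is that one can attach only the \emph{shortest} paths of the forest, and never cut them. Then no cycle can arise, and a direct count finishes the proof. To link the paths we use short connections through reserved vertices and colours. This is a standard device, see \cite{MPS,BFMPY,Wi}. We show that connections of length two already give the exponent $4/5$, so the expansion theorem of \cite{APS} and the rotations of \cite{BPS} are not needed.

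The second theorem concerns spanning subgraphs. A colouring is \emph{globally $k$-bounded} if each colour has at most $k$ edges. Albert, Frieze and Reed \cite{AFR} showed that a small linear bound on $k$ forces a rainbow Hamilton cycle in $K_n$. B\"ottcher, Kohayakawa and Procacci \cite{BKP} showed that $k\le n/(51\Delta^2)$ forces a rainbow copy of every $n$-vertex graph of maximum degree $\Delta$. By a construction of Sudakov and Volec \cite{SV}, the dependence on $\Delta$ cannot be improved in general, even for trees. For proper colourings much more is true.

\begin{Theorem}[\cite{BPS}]\label{tree}
For some absolute constants $\alpha,\beta>0$ and all $n$, every proper, globally $\alpha n$-bounded colouring of $K_n$ contains a rainbow copy of each $n$-vertex tree of maximum degree at most $\beta n/\log n$.
\end{Theorem}

As in \cite{BPS}, we embed the vertices of large degree by a random greedy process and the others by the Local Lemma. The parameters passed from the first stage to the second are also taken from that paper. We simplify both stages. Running the greedy process inside a random set of colours removes the coupling arguments of \cite{BPS}, and one product estimate replaces the separate counts of the bad events in which two new edges have the same colour.

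Sections~\ref{S2} and~\ref{S3} prove Theorems~\ref{cycle} and~\ref{tree}, and can be read independently. No lemma of \cite{BPS} is assumed. Section~\ref{S4} contains some final comments.

\subsection*{Notation}
The colour of an edge $e$ is $c(e)$. In a digraph, $uv$ is the edge from $u$ to $v$, and paths and cycles are directed. A single vertex counts as a path. The degree of a vertex $u$ in a tree $T$ is $d_T(u)$. Logarithms are natural.

\section{Long Directed Rainbow Cycles}\label{S2}

We first reserve vertices and colours which can link any $n^{2/5}$ paths. We then find a rainbow forest with at most this many paths in what remains, and link its paths greedily.

\subsection{Random Colours}

We use Chernoff's bound: a binomial variable $Z$ with mean $\mu$ satisfies $\Pr[Z\le\mu/2]\le e^{-\mu/8}$ and $\Pr[Z\ge2\mu]\le e^{-\mu/3}$.

Fix a set $X$ of $\lceil n^{4/5}\rceil$ vertices in a properly coloured $\DK$. For distinct $u,v,v'\notin X$, a \emph{link} from $u$ to $\{v,v'\}$ is a rainbow path $u\to x\to w$ with $x\in X$ and $w\in\{v,v'\}$. We allow two targets because $c(ux)=c(xv)$ might hold for every $x$.

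\begin{Lemma}\label{reserve}
For large $n$ there is a set $S$ of colours such that
\begin{enumerate}[(i)]
\item at most $12n^{4/5}$ edges entering any given vertex have their colour in $S$;
\item for all distinct $u,v,v'\notin X$ there are at least $3n^{2/5}$ pairwise colour-disjoint links from $u$ to $\{v,v'\}$ with all colours in $S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Given $u,v,v'$, take a maximal family of pairwise colour-disjoint links from $u$ to $\{v,v'\}$, say $t$ of them. For every $x\in X$, one of the edges $ux,xv,xv'$ has one of the $2t$ colours of the family. Otherwise we could add a link through $x$, since one of the distinct colours $c(xv),c(xv')$ differs from $c(ux)$. Each colour accounts for at most three vertices $x$, so $t\ge|X|/6$.

Now put each colour in $S$ independently with probability $p=6n^{-1/5}$. The number of links of the family with both colours in $S$ is binomial with mean $p^2t\ge6n^{2/5}$. The number of edges in (i) is binomial with mean $p(n-1)\le 6n^{4/5}$. By Chernoff's bound, each of the at most $n^3+n$ requirements fails with probability $e^{-\Omega(n^{2/5})}$, so some $S$ meets them all.
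\end{proof}

\subsection{Long Rainbow Path Forest}

\begin{Lemma}\label{forest}
Let $G$ be a properly coloured digraph with at most $n$ vertices and minimum in-degree at least $d$, and let $s\le n^{1/3}$ be a positive integer. Then $G$ has a rainbow path forest with at most $s^2$ paths and at least $d-2n/s$ edges.
\end{Lemma}

\begin{proof}
Among the rainbow path forests with at most $s^2$ paths, let $F$ have the largest number $m$ of edges. Add isolated vertices to $F$ until it has exactly $s^2$ paths. (If the vertices run out, then $m\ge|V(G)|-s^2\ge d-n/s$ and we are done.) Let $P_1,\dots,P_s$ be the $s$ shortest paths of $F$, let $f_i$ be the first vertex of $P_i$, and let $Y$ be the set of vertices on these paths. Then $|Y|\le n/s$.

We construct families $\{F\}=\F_0\subseteq\F_1\subseteq\dots\subseteq\F_s$ with the following property.
\begin{quote}
$(*)$ Each $H\in\F_i$ is a rainbow path forest with $m$ edges and $s^2$ paths, among which are $P_{i+1},\dots,P_s$. The same vertices have an out-edge in $H$ as in $F$.
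\end{quote}
Suppose that $H\in\F_{i-1}$, and that $vf_i$ is an edge of $G$ with $v\notin Y$ whose colour is missing from $H$. Then $v$ has an out-edge in $H$. Indeed, $v$ is not on $P_i$, so otherwise $H+vf_i$ would be a rainbow path forest with $m+1$ edges and at most $s^2$ paths. To \emph{switch at $v$} is to replace this out-edge by $vf_i$. This cuts the path through $v$ just after $v$ and appends $P_i$ to the first piece. Since $v\notin Y$, the new forest satisfies $(*)$. Let $\F_i$ consist of $\F_{i-1}$ and all forests obtained in this way.

Let $E_i$ be the set of edges of $F$ whose \emph{colour} is missing from some forest in $\F_i$. If an edge $e$ of $F$ is itself missing from some forest in $\F_i$, then $e\in E_i$, because the switch that removed $e$ produced a forest without the colour $c(e)$.

At least $d-n/s$ edges $vf_i$ have $v\notin Y$, and at most $m-|E_{i-1}|$ of them have the colour of an edge in $E(F)\setminus E_{i-1}$. For each of the others, $c(vf_i)$ is missing from some $H\in\F_{i-1}$, so we can switch at $v$. By $(*)$, the vertex $v$ has an out-edge in $F$. This edge does not end at $f_i$, so it is missing after the switch, and hence lies in $E_i$. Different vertices $v$ give different edges, so
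\[
|E_i|\ge|E_{i-1}|+d-n/s-m .
\]
Summing over $i=1,\dots,s$ gives $n\ge|E_s|\ge s(d-n/s-m)$, that is, $m\ge d-2n/s$.
\end{proof}

\subsection{Proof of Theorem \ref{cycle}}

We may assume that $n$ is large. For the path forest, apply Lemma~\ref{forest} to $\DK$ with $d=n-1$ and $s=\lfloor n^{1/3}\rfloor$.

For the cycle, take $X$ and $S$ as in Lemma~\ref{reserve}, and delete the vertices of $X$ and all edges with colour in $S$. The remaining digraph has minimum in-degree at least $n-13n^{4/5}-2$. By Lemma~\ref{forest} with $s=\lfloor n^{1/5}\rfloor$, it has a rainbow path forest with at least $n-16n^{4/5}$ edges whose paths, after discarding isolated vertices, are $Q_1,\dots,Q_r$ with $r\le n^{2/5}$. Put $Q_{r+1}=Q_1$.

For $j=1,\dots,r$ in turn, choose a link with colours in $S$ from the last vertex of $Q_j$ to the first two vertices of $Q_{j+1}$, sharing no colour and no middle vertex with an earlier link. This is possible. The $3n^{2/5}\ge 3r$ candidates given by (ii) are colour-disjoint, and therefore have distinct middle vertices, so each earlier link excludes at most three of them. If the chosen link ends at the second vertex of $Q_{j+1}$, drop the first vertex of that path.

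The paths and links now form a rainbow cycle. Each link adds two edges and costs at most one, so the cycle has at least $n-16n^{4/5}$ edges. \qed

\section{Rainbow Trees}\label{S3}

Put $\eps=10^{-6}$, $D=32/\eps$ and $\beta=\eps^2$, and let $0<\alpha\le\eps^3$ be sufficiently small. Let $T$ and the colouring be as in Theorem~\ref{tree}. The case $n=1$ is trivial, and for $n\ge2$ the hypothesis forces $\alpha n\ge1$. By the choice of $\alpha$, we may therefore assume that $n$ is large.

We first embed a small set $R\subseteq V(T)$, and then place the remaining vertices at random. Given an injection $\pi:R\to V(K_n)$, define the \emph{load} of a set $Z\subseteq V(K_n)$ by
\[
\ell(Z)=\sum_{u\in R:\ \pi(u)\in Z}d_T(u).
\]
Call a colour \emph{old} if it appears on $\pi(T[R])$. For a vertex $a$ of $K_n$, let $O_a$ be the set of vertices joined to $a$ in an old colour. For a colour $\gamma$, let $V_\gamma$ be the set of vertices which meet an edge of that colour, so that $|V_\gamma|\le2\alpha n$. The two stages are as follows.

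\begin{Lemma}\label{first}
If $|R|\le\eps n/8$, then $T[R]$ has a rainbow embedding $\pi$ such that $\ell(V_\gamma)\le20\eps^2n$ for all colours $\gamma$ and $\ell(O_a)\le20\eps n$ for all $a\notin\pi(R)$.
\end{Lemma}

\begin{Lemma}\label{second}
Let $R$ and $\pi$ be as in Lemma~\ref{first}. If every vertex of $T$ outside $R$ has degree at most $D$ and at most one neighbour in $R$, then $\pi$ extends to a rainbow embedding of $T$.
\end{Lemma}

\subsection{Tools}

We use McDiarmid's inequality \cite{Mc}: if $Z$ is a function of $k$ independent variables, and changing one of them changes $Z$ by at most $b$, then $\Pr[|Z-\mathrm E Z|\ge t]\le2\exp(-2t^2/(kb^2))$. We also need the following standard form of Chernoff's bound.

\begin{Lemma}\label{tail}
Let $I_1,\dots,I_k$ be indicator variables, each equal to $1$ with probability at most $q$ conditionally on any values of the earlier ones. If $0\le d_i\le\Delta$ for all $i$, then
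$\Pr\bigl[\sum d_iI_i\ge2q\sum d_i+t\Delta\bigr]\le e^{-t}$.
\end{Lemma}

\begin{proof}
Since $e^x\le1+2x$ on $[0,1]$, the conditional expectation of $\exp(d_iI_i/\Delta)$ is at most $\exp(2qd_i/\Delta)$. Hence $\mathrm E\exp(\sum d_iI_i/\Delta)\le\exp(2q\sum d_i/\Delta)$, and Markov's inequality applies.
\end{proof}

Our last tool is the lopsided Local Lemma of Erd\H os and Spencer \cite{ES}, in the setting of Lu and Sz\'ekely \cite{LS}. We view a partial injection from $W$ to $A$ as a matching between these two disjoint sets. It \emph{involves} the elements that it covers.

\begin{Theorem}[\cite{ES,LS}]\label{LLL}
Let $\sigma:W\to A$ be a uniformly random bijection and let $\mathcal B$ be a family of nonempty matchings between $W$ and $A$. Suppose that for each $M\in\mathcal B$, the sum of $\Pr[M'\subseteq\sigma]$ over all $M'\in\mathcal B$ which involve an element in common with $M$ is at most $1/4$. Then with positive probability $\sigma$ contains no member of $\mathcal B$.
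\end{Theorem}

\subsection{Proof of Lemma \ref{first}}

Put each colour in a set $S$ independently with probability $\eps$, and let $N(b)=\{x:c(bx)\in S\}$. Then $|N(b)|$ has mean $\eps(n-1)$. For $a\ne b$, the mean of $|N(a)\cap N(b)|$ is $\eps^2(n-2)$, because $c(ax)\ne c(bx)$ for all other vertices $x$. Each of these quantities depends on at most $2n$ colours, and one colour affects it by at most $2$. By McDiarmid's inequality and a union bound, we can fix $S$ so that
\[
|N(b)|\ge3\eps n/4\quad\text{and}\quad|N(a)\cap N(b)|\le2\eps^2n\qquad\text{for all }a\ne b.
\]

We may assume that $R\ne\emptyset$. Add edges to the forest $T[R]$ to make it a tree, and order $R$ as $u_1,u_2,\dots$ so that each $u_i$ with $i>1$ has exactly one earlier neighbour in this tree. Choose $\pi(u_1)$ arbitrarily. For $i>1$, let $b_i$ be the image of the earlier neighbour of $u_i$. Choose $\pi(u_i)$ uniformly among the unused vertices $x\in N(b_i)$ for which $c(b_ix)$ is an unused colour. There are at least $3\eps n/4-2|R|\ge\eps n/2$ choices. We obtain a rainbow embedding with all colours in $S$, so $O_a\subseteq N(a)$ for every $a$.

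Whatever the earlier choices were, for every colour $\gamma$ and vertex $a$ we have
\[
\Pr[\pi(u_i)\in V_\gamma]\le\frac{2\alpha n}{\eps n/2}\le4\eps^2,\qquad
\Pr[\pi(u_i)\in N(a)\text{ and }b_i\ne a]\le\frac{2\eps^2n}{\eps n/2}=4\eps .
\]
Apply Lemma~\ref{tail} to each of these at most $n^2$ sequences of events, with $d_i=d_T(u_i)$, $\Delta=\beta n/\log n$, $t=3\log n$, and $q=4\eps^2$ or $q=4\eps$ respectively. As $\sum d_i<2n$, with probability at least $1-1/n$ each weighted sum is at most $4qn+3\beta n$. The vertex $u_1$ adds at most $\beta n$ to any load, and the condition $b_i\ne a$ always holds when $a\notin\pi(R)$. Therefore $\ell(V_\gamma)\le16\eps^2n+4\beta n=20\eps^2n$ for all $\gamma$, and $\ell(O_a)\le16\eps n+4\beta n\le20\eps n$ for all $a\notin\pi(R)$. \qed

\subsection{Proof of Lemma \ref{second}}

Let $W=V(T)\setminus R$ and $A=V(K_n)\setminus\pi(R)$, and let $\sigma:W\to A$ be a uniformly random bijection. Give a matching $M$ between $W$ and $A$ the \emph{weight} $(2/n)^{|M|}$. Since $|A|-3\ge n/2$, the weight is at least $\Pr[M\subseteq\sigma]$ whenever $|M|\le4$.

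A \emph{placement} of an edge $e\in E(T)\setminus E(T[R])$ is an injection from $e\cap W$ to $A$, that is, a matching of size one or two. Together with $\pi$ it sends $e$ to an edge of $K_n$, whose colour we call the colour of the placement. A matching is \emph{bad} if it is a placement of old colour, or the union of two placements of equal colour which involve no common element. Edges of equal colour are disjoint, so $\pi\cup\sigma$ is rainbow if $\sigma$ contains no bad matching. Fix $z\in W\cup A$. We make three estimates.

\begin{enumerate}[(a)]
\item \emph{The placements involving $z$ have total weight at most $4D$.}

If $z\in W$, then $z$ lies in at most $D$ edges, and the placements of one edge weigh at most $4$ in total. If $z\in A$, then each edge of $T$ contributes at most $2n\cdot4/n^2$, giving at most $8$ in total.

\item \emph{The placements of any one colour $\gamma$ have total weight at most $48\eps^2$.}

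An edge inside $W$ has at most $2\alpha n$ such placements. An edge $uw$ with $u\in R$ has at most one, and none unless $\pi(u)\in V_\gamma$. The total is at most $n\cdot2\alpha n\cdot4/n^2+\ell(V_\gamma)\cdot2/n\le48\eps^2$.

\item \emph{The placements of old colour involving $z$ have total weight at most $41\eps$.}

There are $k\le\eps n/8$ old colours. If $z\in W$, then at most one edge joins $z$ to $R$, and it has at most $k$ such placements. Each other edge at $z$ has at most $2\alpha nk$. The total is at most $k\cdot2/n+D\cdot2\alpha nk\cdot4/n^2\le\eps/4+32\alpha\le\eps$. If $z\in A$, there are at most $\ell(O_z)$ such placements of size one and at most $2nk$ of size two. The total is at most $40\eps+\eps$.
\end{enumerate}

The weight of a disjoint union is the product of the weights. So the bad matchings involving $z$ have total weight at most
\[
41\eps+4D\cdot48\eps^2=6185\eps<1/32 .
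\]
A bad matching involves at most eight elements, so Theorem~\ref{LLL} gives the required $\sigma$. \qed

\subsection{Proof of Theorem \ref{tree}}

Start with $R$ equal to the set of vertices of degree greater than $D$. There are at most $2n/D=\eps n/16$ of them. As long as some vertex outside $R$ has at least two neighbours in $R$, add it to $R$. Since $T$ has no cycle, each addition reduces the number of components of $T[R]$. The process therefore stops with $|R|\le\eps n/8$, and Lemmas~\ref{first} and~\ref{second} give a rainbow copy of $T$. \qed

\section{Concluding Remarks}\label{S4}

The exponent $4/5$ comes from a simple balance. Reserving a proportion $p$ of the vertices and colours lets us link about $p^3n$ paths, while Lemma~\ref{forest} needs about $p^{-2}$ paths to keep its loss at $O(pn)$. An improvement to either estimate would lower the exponent.

In Section~\ref{S3}, the bound on the maximum degree of $T$ is used only for the concentration of the loads in Lemma~\ref{first}. Benzing, Pokrovskiy and Sudakov \cite{BPS} expect that Theorem~\ref{tree} holds without this bound. Our argument does not settle that question.

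\end{document}
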